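\documentclass[1p]{elsarticle}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathop{\mathrm{ex}}\nolimits}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Erd\H{o}s bound on five-cycles in a triangle-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that no triangle-free graph on $n$ vertices has more
than $\left(\frac{n}{5}\right)^5$ five-cycles, and that only the balanced blow-up
of $C_5$ has this many. The proof consists of one double count and the inequality
of arithmetic and geometric means. It needs neither flag algebras nor a computer.
\end{abstract}

\end{frontmatter}

Erd\H{o}s \cite{E} asked whether $(n/5)^5$ is an upper bound on the number of
pentagons (cycles of length five) in a triangle-free graph with $n$ vertices. When
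$5$ divides $n$, this is the number of pentagons in the \textit{balanced blow-up}
of $C_5$, which consists of five independent sets of size $n/5$ in a cyclic order,
with all edges between consecutive sets and no others. Gy\H{o}ri \cite{Gy} came
within a factor of about $1.03$. The conjecture was proved by Grzesik \cite{Gr}
and, independently, by Hatami, Hladk\'y, Kr\'al', Norine and Razborov
\cite{HHKNR}, who also settled the case of equality. Lidick\'y and Pfender
\cite{LP} later found the exact maximum for every $n$. These proofs, and to our
knowledge all previous ones, rest on computer-assisted calculations in Razborov's
flag algebras \cite{R}. Grzesik and Kielak \cite{GK}, building on a sampling
argument of Kr\'al', Norin and Volec \cite{KNV}, proved without a computer the
analogous bound $(n/k)^k$ for $k$-cycles in graphs with no shorter odd cycle, but
only for odd $k\ge7$. In this note, we show that a suitable non-uniform choice in
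one step of the sampling proves the conjecture of Erd\H{o}s itself. No earlier
result is assumed.

We begin with notation. Throughout, $G$ is a triangle-free graph on $n\ge1$
vertices. We write $N(x)$ for the neighbourhood of a vertex $x$, and put
$d(x)=|N(x)|$ and $d(x,y)=|N(x)\cap N(y)|$. A \textit{labelling} of a pentagon is
a sequence $(v_0,\dots,v_4)$ listing its vertices in cyclic order, so every
pentagon has ten labellings. Indices are always taken modulo $5$. Since the
neighbourhoods in $G$ are independent sets, pentagons have no chords and the
following holds.
\begin{itemize}
\item[$(*)$] Every vertex of $G$, on the pentagon or not, is adjacent to at most
two of $v_0,\dots,v_4$. If it is adjacent to two, then they are $v_{i-1}$ and
$v_{i+1}$ for a unique $i$.
\end{itemize}

For an edge $xy$ and a vertex $z$, let
$$f_{xy}(z)=
\begin{cases}
\dfrac{d(x,z)+d(y,z)}{d(z)} & \text{if } z\notin N(x)\cup N(y) \text{ and } d(z)>0,\\[2mm]
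0 & \text{otherwise,}
\end{cases}$$
and let $F(xy)=\sum_{z\in V(G)}f_{xy}(z)$. The sets $N(x)$ and $N(y)$ are
disjoint, so in the first case $f_{xy}(z)$ is the proportion of the neighbours of
$z$ that lie in $N(x)\cup N(y)$. In particular, $0\le f_{xy}(z)\le1$.

The plan is to generate a random pentagon in such a way that each pentagon of $G$
appears with probability at least $(5/n)^5$. We choose, in this order,
\begin{enumerate}
\item $v_0$ uniformly from $V(G)$,
\item $v_1$ uniformly from $N(v_0)$,
\item $v_3$ from $V(G)$, taking $z$ with probability $f_{v_0v_1}(z)/F(v_0v_1)$,
\item $v_2$ uniformly from $N(v_1)\cap N(v_3)$,
\item $v_4$ uniformly from $N(v_3)\cap N(v_0)$,
\end{enumerate}
and output $(v_0,v_1,v_2,v_3,v_4)$. If a step is impossible, because the set in
question is empty or $F(v_0v_1)=0$, we stop with no output.

The reason for the weights in the third step is as follows. If $v_3$ were chosen
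uniformly among the common non-neighbours of $v_0$ and $v_1$, then a vertex with no
neighbour on a given pentagon would be a candidate for all five of its edges. Its
five weights, however, add up to at most $4$, and this is what the next lemma
requires.

\begin{lemma}\label{lem}
Let $(v_0,\dots,v_4)$ be a labelling of a pentagon in $G$, and put
$$d_i=d(v_i),\qquad c_i=d(v_{i-1},v_{i+1}),\qquad F_i=F(v_iv_{i+1}).$$
Then
$$\sum_{i=0}^4 d_i+\sum_{i=0}^4 c_i+\sum_{i=0}^4 F_i\le 4n.$$
\end{lemma}

\begin{proof}
Let $C=\{v_0,\dots,v_4\}$. We show that each vertex $z$ of $G$ contributes at most
$4$ to the three sums together. Its contribution to the third sum is
$\sum_i f_{v_iv_{i+1}}(z)$, which is at most the number of edges of the pentagon
with neither end adjacent to $z$. By $(*)$, there are three cases.

If $z$ has two neighbours in $C$, then they are not consecutive, so exactly one
edge of the pentagon avoids them. Hence $z$ contributes at most $2+1+1=4$.

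If $z$ has one neighbour in $C$, then three edges of the pentagon avoid it, and
$z$ contributes at most $1+0+3=4$.

If $z$ has no neighbour in $C$, then it contributes only to the third sum, and we
may assume that $d(z)>0$. Applying $(*)$ to the neighbours of $z$, we get
$$\sum_{i=0}^4 f_{v_iv_{i+1}}(z)
=\frac{2}{d(z)}\sum_{i=0}^4 d(v_i,z)
=\frac{2}{d(z)}\sum_{u\in N(z)}|N(u)\cap C|\le 4.$$
This completes the proof.
\end{proof}

We can now prove the conjectured bound, together with the case of equality.

\begin{theorem}\label{thm1}
A triangle-free graph $G$ on $n\ge1$ vertices has at most
$\left(\frac n5\right)^5$ pentagons. Equality holds if and only if $5$ divides $n$
and $G$ is the balanced blow-up of $C_5$.
\end{theorem}

\begin{proof}
Fix a pentagon with a labelling $(v_0,\dots,v_4)$, and let $d_i$, $c_i$, $F_i$ be
as in Lemma~\ref{lem}. The numbers $d_i$ and $c_i$ are positive. Since $v_{i+3}$
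is adjacent to neither $v_i$ nor $v_{i+1}$, we have
$$f_{v_iv_{i+1}}(v_{i+3})=\frac{c_{i+2}+c_{i+4}}{d_{i+3}}>0,$$
so the numbers $F_i$ are positive as well. The probability $p_i$ that the random
procedure outputs $(v_i,v_{i+1},\dots,v_{i+4})$ therefore satisfies
$$p_i=\frac1n\cdot\frac1{d_i}\cdot\frac{c_{i+2}+c_{i+4}}{d_{i+3}F_i}
\cdot\frac1{c_{i+2}}\cdot\frac1{c_{i+4}}
\ \ge\ \frac{2}{n\,d_i\,d_{i+3}\,F_i\,\sqrt{c_{i+2}c_{i+4}}}.$$
Multiplying these five inequalities gives
$$\prod_{i=0}^4p_i\ \ge\ \frac1{(2n)^5\,M},\qquad\text{where}\quad
M=\prod_{i=0}^4\left(\frac{d_i}2\cdot\frac{d_i}2\cdot c_i\cdot F_i\right).$$
By Lemma~\ref{lem}, the twenty factors of $M$ have sum at most $4n$, so
$M\le(n/5)^{20}$ by the AM--GM inequality. Using AM--GM once more, we obtain
\begin{equation}\label{eq1}
\sum_{i=0}^4p_i\ \ge\ 5\left(\prod_{i=0}^4p_i\right)^{1/5}
\ge\ \frac{5}{2n\,M^{1/5}}\ \ge\ \frac12\left(\frac5n\right)^5.
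\end{equation}
The same estimate applies to the five labellings that run in the opposite
direction. Thus, with probability at least $(5/n)^5$, the output is a labelling of
our pentagon. For different pentagons these events are disjoint, so there are at
most $(n/5)^5$ pentagons.

Suppose now that there are exactly $(n/5)^5$, and fix one of them. Then
(\ref{eq1}) holds with equality throughout, so $M=(n/5)^{20}$ and all twenty
factors of $M$ equal $n/5$. In particular, the sets
$X_i=N(v_{i-1})\cap N(v_{i+1})$ have size $c_i=n/5$. They are pairwise disjoint by
$(*)$, so they partition $V(G)$. Each set $X_{i-1}\cup X_{i+1}$ lies in $N(v_i)$
and is therefore independent. Hence $G$ is a spanning subgraph of the balanced
blow-up with parts $X_0,\dots,X_4$. The pentagons of this blow-up are obtained by
taking one vertex from each part, so it has exactly $(n/5)^5$ of them and each of
its edges lies on one. It follows that $G$ contains all of its edges. The same
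count shows that the balanced blow-up attains the bound.
\end{proof}

The density form of the result, from which the bound is derived in \cite{Gr},
follows at once. Let $\ex_{C_5}(n,K_3)$ be the largest number of pentagons in a
triangle-free graph on $n$ vertices, and let
$\pi_{C_5}(K_3)=\lim_{n\to\infty}\ex_{C_5}(n,K_3)/\binom n5$.

\begin{theorem}\label{thm2}
$\pi_{C_5}(K_3)=\frac{24}{625}$.
\end{theorem}

\begin{proof}
A balanced blow-up with at most four isolated vertices added, together with
Theorem~\ref{thm1}, gives
$\lfloor n/5\rfloor^5\le\ex_{C_5}(n,K_3)\le(n/5)^5$. After division by
$\binom n5$, both bounds tend to $5!/5^5=24/625$.
\end{proof}

\section*{Acknowledgement}

The scheme of sampling a cycle one vertex at a time, applying AM--GM over its
rotations, and bounding the resulting sum by the contributions of single vertices
is due to Kr\'al', Norin and Volec \cite{KNV}. The order $v_0,v_1,v_3,v_2,v_4$ is
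taken from Grzesik and Kielak \cite{GK}, whose argument is the closest to the one
above. In both papers every vertex is chosen uniformly from a set of candidates.
What this note adds is the weight $f_{xy}$, and Lemma~\ref{lem}, in which the
degree $d(v_3)$ introduced by that weight is absorbed with no loss.

\end{document}
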